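\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title{Murphy's law for free multiplicities on moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an intersection lattice and a multiplicity. We show that the free
multiarrangements can be cut out of a smooth irreducible moduli space by
any prescribed polynomial equations together with any one prescribed
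inequation. Arbitrary equations already occur for supersolvable line
arrangements. In the positive direction, the free locus is open on each
stratum where the rank two exponents are constant. It need not be locally
closed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero. The arrangements with a given
intersection lattice, or equivalently a given simple matroid $M$, form a
moduli space. A multiplicity $\m$ on $M$ singles out the set of points
$\A$ of this space at which the module of derivations $D(\A,\m)$ is free.
We call this set the \emph{free locus} of $(M,\m)$. The following results
describe what is known about its shape.

\begin{enumerate}
\item For $\m\equiv1$, Yuzvinsky \cite{Y93} shows that the free locus is
Zariski open. Terao's conjecture predicts that it is empty or everything.
The conjecture is open in characteristic zero, and Tsujie \cite{T26} has
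disproved it over $\mathbb{F}_{121}$.

\item DiPasquale and Wakefield \cite{DW17} classify the free
multiplicities on the moduli curve of $X_3$. For $\m=[n,n,n,1,1,1]$ the
free locus is the complement of the $(n-1)$st roots of unity. They ask
whether the free locus is always open.

\item DiPasquale \cite{D18} answers this negatively, with six lines whose
free locus is a nonempty proper closed set.
\end{enumerate}

One might hope that the equations governing freeness have a special form,
as they do in these examples. Our main result, Theorem~\ref{thm:main},
shows that they are arbitrary. For any
$f_1,\dots,f_s,g\in\ZZ[t_1,\dots,t_k]$ we construct a pair $(M,\m)$ whose
\emph{entire} moduli space is an open subset of an affine space
$\Aff^k\times\Aff^r$, surjecting onto $\Aff^k$, on which
\[
D(\A,\m)\text{ is free}\iff f_1(t)=\dots=f_s(t)=0\text{ and }g(t)\ne0.
\]
If there is no inequation, $M$ can be taken supersolvable of rank three
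(Theorem~\ref{thm:rank3}). If there are no equations, the exponents of all
rank two localizations can be kept constant.

Two further results complete the picture. Theorem~\ref{thm:open} is the
form of Yuzvinsky's theorem that survives for multiarrangements: the free
locus is open on each level set of an explicit function of the rank two
exponents. Proposition~\ref{prop:notlc} gives ten lines whose free locus is
not even locally closed.

The theorem of Mn\"ev \cite{M88}, an instance of Murphy's law in the sense
of Vakil \cite{V06}, makes the moduli space itself complicated. Here the
moduli space is smooth and irreducible, and all the complexity lies in the
free locus. We do borrow from that theory von Staudt's constructions, and
the use of auxiliary parameters to keep the matroid constant (see
\cite{LV13}). The equations are detected by Ziegler's example of four
points on a line \cite{Z89}, which is also the mechanism behind~(3). The
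inequation is detected by a generalization of $X_3$. The pieces are joined
by a lifting lemma that refines the theorem on supersolvable
multiarrangements in \cite[Theorem~5.10]{ATW08}.

Our constructions need multiplicities greater than one, and they do not
decide Terao's conjecture. We also do not determine exactly which
constructible sets are free loci.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:open} proves
the openness theorem. Section~\ref{sec:blocks} provides the building
blocks, which are assembled in Section~\ref{sec:main}.
Section~\ref{sec:ex} contains consequences and the example with ten lines.

\section{Set up}\label{sec:setup}

\subsection{Derivations on multiarrangements}

Let $\A$ be a central arrangement in an $\ell$-dimensional space with
coordinate ring $S$. Choose a form $\alpha_H$ defining each $H\in\A$. For
$\m:\A\to\ZZ_{>0}$ put $|\m|=\sum\m(H)$,
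$Q(\A,\m)=\prod\alpha_H^{\m(H)}$, and
\[
D(\A,\m)=\{\theta\in\operatorname{Der}(S):
\theta(\alpha_H)\in\alpha_H^{\m(H)}S\text{ for all }H\in\A\}.
\]
If this module is free, the degrees of a homogeneous basis are the
\emph{exponents}. Multiarrangements of rank two are always free
\cite{Z89}. We use two more standard facts.

\begin{prop}[Saito's criterion \cite{Z89}]\label{prop:saito}
Homogeneous elements $\theta_1,\dots,\theta_\ell$ of $D(\A,\m)$ form a
basis if and only if they are independent over $S$ and their degrees sum
to $|\m|$.
\end{prop}

\begin{prop}[See {\cite[\S2]{D18}}]\label{prop:loc}
If $(\A,\m)$ is free, then so is its localization $(\A_X,\m_X)$ at any flat
$X$, which consists of the hyperplanes containing $X$.
\end{prop}

\subsection{Moduli of a matroid}

A \emph{realization} of a simple matroid $M$ of rank $\ell$ is a labelled
arrangement in $\kk^\ell$ with matroid $M$. Two realizations are
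\emph{equivalent} if they differ by a linear change of coordinates.

Let $U$ be an open subset of an affine space, defined over $\QQ$. We say
that \emph{the moduli space of $M$ is $U$} if there is a family $\A_u$ of
realizations, with coefficients regular on $U$ and defined over $\QQ$, such
that over every field $\kk$ of characteristic zero each realization is
equivalent to $\A_u$ for exactly one $u\in U(\kk)$. In our constructions
$u$ is read off from the coefficients after normalizing coordinates, so it
depends regularly on the realization.

\section{Openness on strata}\label{sec:open}

In this section $\kk$ is algebraically closed. For a flat $X$ of
codimension two let $d_1(X),d_2(X)$ be the exponents of the essential rank
two multiarrangement underlying $(\A_X,\m_X)$, and put
\[
b(\A,\m)=\sum_{\operatorname{codim}X=2}d_1(X)d_2(X).
\]
This is the second local mixed product of \cite{ATW07}. For $\m\equiv1$ it
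depends only on the matroid, so the next theorem contains Yuzvinsky's.

\begin{thm}\label{thm:open}
Let $\A_u$ be a family of realizations of $M$ parametrized by a variety
$U$. Then $u\mapsto b(\A_u,\m)$ is lower semicontinuous, and the free locus
is open in each of its level sets.
\end{thm}

We need the splitting criterion of Abe and Yoshinaga \cite{AY08}: a
reflexive sheaf on $\PP^n$, $n\ge3$, is a sum of line bundles if its
restriction to some hyperplane is.

\begin{proof}
We may assume $\ell\ge3$. Let $W$ be the variety of pairs $(u,\Pi)$, where
$\Pi\subset\PP^{\ell-1}$ is a plane that misses all flats of $\A_u$ of
codimension at least three. The projection $W\to U$ is open and
surjective. Such a plane lies in no hyperplane of $\A_u$, and it meets the
flats of codimension two in distinct single points. On $\Pi$ consider
\[
\varphi:\cO^\ell\longrightarrow\bigoplus_H\cO/(\alpha_H^{\m(H)}),
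\qquad\theta\mapsto(\theta(\alpha_H))_H .
\]
Near each point of $\Pi$, the corresponding map on $\PP^{\ell-1}$ is the
pullback of $\varphi$ under a linear projection. So $\ker\varphi$ is the
restriction to $\Pi$ of the sheaf $\widetilde D$ associated with
$D(\A_u,\m)$.

The cokernel of $\varphi$ is supported at the points $X\cap\Pi$. At such a
point it is the cokernel of the same map for the rank two localization,
which has Hilbert series
\[
\frac{\sum_{H\supset X}(1-T^{\m(H)})-2+T^{d_1(X)}+T^{d_2(X)}}{(1-T)^2}.
\]
Its length is therefore
$\sum_{\{H,H'\}\subset\A_X}\m(H)\m(H')-d_1(X)d_2(X)$. Hence
$\operatorname{coker}\varphi$ has total length equal to a constant minus
$b(\A_u,\m)$. This proves semicontinuity.

Now replace $U$ by a level set with its reduced structure. The target of
$\varphi$ is flat over $W$. The cokernel is finite over $W$ with constant
length, so it is flat too. Consequently the kernels form a flat family.

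Suppose that $(\A_{u_0},\m)$ is free, so that
$\ker\varphi\cong\bigoplus\cO(-e_i)$ at a point $(u_0,\Pi_0)$. Line bundles
on $\PP^2$ have no $H^1$. By cohomology and base change, the isomorphism
extends to a map $\bigoplus\cO(-e_i)\to\ker\varphi$ over a neighborhood
$W_0$ of $(u_0,\Pi_0)$. After shrinking $W_0$ this map is surjective, and
hence bijective, on every fiber.

For $u$ in the image of $W_0$, the sheaf $\widetilde D$ therefore splits on
a general plane. Its restrictions to the members of a general flag of
linear subspaces are reflexive \cite[\S1.1]{HL10}. Applying the splitting
criterion along the flag shows that $\widetilde D$ splits. The reflexive
module $D(\A_u,\m)$ is the module of twisted global sections of
$\widetilde D$, so it is free.
\end{proof}

\section{Building blocks}\label{sec:blocks}

\subsection{Adding a variable}

Let $(\B,\m)$ be an essential multiarrangement in $V$, with coordinate ring
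$R$.

\begin{defn}
A \emph{clique} for $\B$ is a nonempty finite set $T\subset V^*$ such that,
for distinct $\lambda,\lambda'\in T$, the form $\lambda-\lambda'$ defines a
hyperplane $H(\lambda,\lambda')$ of $\B$. The assignment
$\{\lambda,\lambda'\}\mapsto H(\lambda,\lambda')$ is the \emph{pattern} of
$T$. We write $\B[T]$ for the arrangement in $V\times\kk$ obtained by
adding a variable $w$ and the hyperplanes $w=\lambda$ for $\lambda\in T$.
\end{defn}

A \emph{homothety} of $V^*$ is a map $\lambda\mapsto\nu\lambda+\tau$ with
$\nu\in\kk^*$ and $\tau\in V^*$.

\begin{lem}\label{lem:matroid}
The matroid of $\B[T]$ depends only on the matroid of $\B$ and the pattern
of $T$. Each of its realizations has the form $\B'[T']$, where $\B'$
realizes the matroid of $\B$ and $T'$ has the same pattern as $T$. The
coordinate changes that are the identity on $V^*$ act on $T'$ by arbitrary
homotheties.
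\end{lem}

\begin{proof}
For $I\subset\B$ and $\emptyset\ne J\subset T$, the rank of $I\cup J$ is one
more than the rank of $I$ together with all $H(\lambda,\lambda')$,
$\lambda,\lambda'\in J$. This proves the first claim.

In any realization, the forms labelled by $\B$ span a subspace of
codimension one that contains none of the other forms. The other forms can
therefore be scaled to $w-\lambda$ with $\lambda$ in that subspace. The
dependent triples $\{\lambda,\lambda',H(\lambda,\lambda')\}$ force the
pattern. The last claim is the substitution $w\mapsto\nu w+\tau$.
\end{proof}

Now give each $\lambda\in T$ a multiplicity $\m(\lambda)$. Put $S=R[w]$,
$N=\sum\m(\lambda)$ and $P=\prod(w-\lambda)^{\m(\lambda)}$. Dropping the
coefficient of $\dd_w$ gives an exact sequence
\begin{equation}\label{eq:seq}
0\to S\cdot P\dd_w\to D(\B[T],\m)\xrightarrow{\ \pi\ }D(\B,\m)\otimes_RS .
\end{equation}
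An element $\theta$ of the last module is in the image of $\pi$ if and only
if some $F\in S$ satisfies
\begin{equation}\label{eq:cong}
F\equiv\theta(\lambda)\mod(w-\lambda)^{\m(\lambda)}
\end{equation}
for all $\lambda\in T$. In that case we say that $\theta$ \emph{lifts}.

An \emph{$H$-row} is a maximal subset of $T$ of the form
$\{\lambda_i=\lambda_0+a_i\alpha_H\}$, $a_i\in\kk$, with at least two
elements. It is \emph{good} if there is a polynomial $G(\xi)\in\kk[\xi]$ of
degree at most $\m(H)$ with
\[
G\equiv a_i\mod(\xi-a_i)^{\m(\lambda_i)}\quad\text{for all }i.
\]
By Hermite interpolation, an $H$-row of total multiplicity at most
$\m(H)+1$ is good.

\begin{lem}\label{lem:lift}
With the notation above, the following hold.
\begin{enumerate}
\item The element $\theta$ lifts if and only if, for each row separately,
the congruences \eqref{eq:cong} for that row have a solution in $S$.
\item For a good row these congruences always have a solution.
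\item If $(\B,\m)$ is free and all rows are good, then $(\B[T],\m)$ is
free.
\item If $(\B,\m)$ is free with all exponents at least $N$, and
$(\B[T],\m)$ is free, then $\pi$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Necessity is clear. Over the fraction field of $R$, the system
\eqref{eq:cong} has a unique solution $F$ of degree less than $N$ in $w$.
Let $\mathfrak p$ be a prime of $R$ of height one. A difference
$\lambda-\lambda'$ is a unit in $R_{\mathfrak p}$ unless
$\mathfrak p=(\alpha_H)$ and $\lambda,\lambda'$ lie in the same $H$-row.
The Chinese remainder theorem thus gives a solution in
$R_{\mathfrak p}[w]$. Its remainder modulo the monic polynomial $P$ is $F$.
So the coefficients of $F$ lie in every $R_{\mathfrak p}$, and hence in
$R$.

(2) Write $\theta(\alpha_H)=h\alpha_H^{\m(H)}$ and take
\[
F=\theta(\lambda_0)+h\,\alpha_H^{\m(H)}\,
G\big((w-\lambda_0)/\alpha_H\big)\in S .
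\]
Then $F-\theta(\lambda_i)$ is $h$ times the homogenization of $G-a_i$ in
degree $\m(H)$. It is therefore divisible by
$(w-\lambda_i)^{\m(\lambda_i)}$.

(3) By (1) and (2), $\pi$ is a surjection onto a free module, so
\eqref{eq:seq} splits.

(4) By \eqref{eq:seq}, $D(\B[T],\m)$ vanishes in degrees less than $N$. So
$P\dd_w$ belongs to a homogeneous basis. The images of the other basis
elements are independent, and their degrees sum to the total multiplicity
of $\B$. By Saito's criterion they generate $D(\B,\m)\otimes_RS$.
\end{proof}

\subsection{Quadrangles and tests}\label{ss:gadgets}

Suppose that $\B$ contains a pencil of hyperplanes defined by $x$, $y$ and
some forms $x-cy$. Identify the form $Xx-Yy$ with the point $(X,Y)$. A
segment of slope $c$ then corresponds to $x-cy$, a horizontal segment to
$x$, and a vertical segment to $y$. We use three patterns on four points
$P_1,\dots,P_4$.

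The first two are the \emph{quadrangles}, in which every point has
multiplicity one. Let $a,b,c,d$ be finite slopes in the pencil with
$\{a,d\}\cap\{b,c\}=\emptyset$. In both patterns $P_1P_2$ is vertical, and
$P_1P_3$, $P_1P_4$, $P_2P_3$, $P_2P_4$ have slopes $a,b,c,d$ respectively.
\begin{itemize}
\item[(A)] The segment $P_3P_4$ is vertical.
\item[(M)] The segment $P_3P_4$ is horizontal, and $abcd\ne0$.
\end{itemize}
After a homothety we have $P_1=(0,0)$ and $P_3=(1,a)$, and then
$P_2=(0,a-c)$. In case (A) we get $P_4=(1,b)$, and $P_2P_4$ has slope
$b+c-a$. In case (M) we get $P_4=(a/b,a)$, and $P_2P_4$ has slope $bc/a$.
Hence \emph{a clique of type} (A) \emph{exists if and only if $a+d=b+c$,
and one of type} (M) \emph{exists if and only if $ad=bc$}. It is unique up
to homothety, and no three of its points are collinear. All its rows have
total multiplicity two, so they are good.

The third pattern is the \emph{test} of two distinct nonzero slopes
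$\phi,\psi$ in the pencil. It is the pattern of the points
\[
P_1=(0,0),\qquad P_2=(0,\phi),\qquad P_3=(0,\psi),\qquad P_4=(-1,0),
\]
and it determines them up to homothety. We give these points the
multiplicities $3,1,1,1$. If $x$ has multiplicity at least three, all rows
other than the vertical one are good.

\begin{lem}\label{lem:test}
Suppose that $y$ has multiplicity three, and that a clique $T$ has among
its rows the vertical row of a test of $\phi,\psi$. If $\phi+\psi=0$, this
row is good. If $\phi+\psi\neq0$, then $\pi$ is not surjective.
\end{lem}

\begin{proof}
After a homothety the row is $\{0,-\phi y,-\psi y\}$. If $\phi+\psi=0$,
take $G=\xi^3/\phi^2$.

For the second claim consider $\theta=Q(\B,\m)\dd_y\in D(\B,\m)$, so that
$\theta(y)=y^3h$ with $h\in R$ prime to $y$. Suppose that $\theta$ lifts.
The congruence \eqref{eq:cong} for $\lambda=0$ gives $F=w^3F_1$.
Substituting $w=-\phi y$ and $w=-\psi y$ gives
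\[
\phi^2F_1\equiv h\equiv\psi^2F_1\mod(y,w).
\]
Since $h\notin(y,w)$, we get $\phi^2=\psi^2$, and so $\phi+\psi=0$.
\end{proof}

\subsection{A generalization of $X_3$}

Let $C\subset\kk^*$ be finite, and let $p,q\in\kk^*\setminus C$ be
distinct. Put $n=|C|+3$, and let $X(C,p,q)$ be the multiarrangement
\[
x^ny^3z^3(y-z)(x-py)(x-qz)\prod_{c\in C}(x-cy)(x-cz).
\]
For $C=\emptyset$ this is $X_3$ with multiplicity $[3,3,3,1,1,1]$.

The points on three or more lines are the centers $x=y=0$ and $x=z=0$ of
the two pencils, the point $y=z=0$, and the points $x=cy=cz$ for $c\in C$.
So the matroid depends only on $|C|$.

Every realization of this matroid has the form above. Indeed, take $x$ for
the common line of the pencils, and scale $y$ and $z$ so that the line
outside the pencils is $y-z$. The triple points on that line then identify
the slopes in the two pencils. The slopes $C,p,q$ are determined by the
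realization up to a common factor.

\begin{prop}\label{prop:core}
The multiarrangement $X(C,p,q)$ is free if and only if
$p+q+\sum_{c\in C}c\ne0$. Each of its two pencils has exponents $(n,n+1)$.
\end{prop}

\begin{proof}
Put $\sigma=\sum_{c\in C}c$ and $E(y)=\prod_{c\in C}(x-cy)$, and define
\[
G_p(y)=x^{n-1}y-y\,E(y)\,(x-py)\big(x+(\sigma+p)y\big).
\]
Define $G_q$ in the same way. We have
\[
(x-py)\big(x+(\sigma+p)y\big)=x^2+\sigma xy-p(\sigma+p)y^2,
\]
and the product of this form with $E(y)$ is $x^{n-1}$ modulo $y^2$. So
$y^3$ divides $G_p(y)$. Also $x-cy$ divides $x^n-cG_p(y)$ for every
$c\in C\cup\{p\}$. By Saito's criterion,
\begin{gather*}
\theta_0=x^n\dd_x+G_p(y)\dd_y+G_q(z)\dd_z,\\
\theta_1=y^3E(y)(x-py)\dd_y,\qquad\theta_2=z^3E(z)(x-qz)\dd_z
\end{gather*}
form a basis for the multiarrangement with $y-z$ deleted. The same formulas
in two variables show that the pencils have exponents $(n,n+1)$.

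Put $\kappa=(p-q)(p+q+\sigma)$. Modulo $y-z$, the values of
$\theta_0,\theta_1,\theta_2$ on $y-z$ are $y^3E(y)$ times
\[
\kappa,\qquad x-py,\qquad-(x-qy).
\]
The total multiplicity of $X(C,p,q)$ is $3n+3$. If $\kappa\ne0$, then
\[
(y-z)\theta_0,\qquad\kappa\theta_1-(x-py)\theta_0,\qquad
\kappa\theta_2+(x-qy)\theta_0
\]
are independent elements of its module of derivations. Each has degree
$n+1$, so they form a basis.

If $\kappa=0$, then $\theta_0$ is in the module. Since $x-py$ and $x-qy$
are linearly independent, every element of degree at most $n+1$ is a
multiple of $\theta_0$. The degrees of a basis would then sum to at least
$n+2(n+2)>3n+3$. So there is no basis.
\end{proof}

\section{Free loci}\label{sec:main}

We first encode polynomials by slopes. The slopes must remain distinct for
\emph{every} value of $t$, since otherwise the matroid would change. A
\emph{relation} is an equation $a+d=b+c$ or $ad=bc$ of the kind imposed by
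a quadrangle in \S\ref{ss:gadgets}.

\begin{lem}\label{lem:slopes}
Let $f_1,\dots,f_s,g\in\ZZ[t_1,\dots,t_k]$, with $k\geq1$. There are an
affine space $\Aff^{k+r}$ with a surjective linear map
$t:\Aff^{k+r}\to\Aff^k$, a finite set $\Lambda$ of integer polynomials on
$\Aff^{k+r}$ containing $1$ and the coordinates, and finitely many
relations among the elements of $\Lambda\cup\{0\}$, with the following
properties.
\begin{enumerate}
\item An assignment of values to $\Lambda$ with $1\mapsto1$ satisfies the
relations if and only if it is evaluation at a point of $\Aff^{k+r}$.
\item On every fiber of $t$, the elements of $\Lambda$ restrict to distinct
nonzero polynomials.
\item There are distinct elements $\phi_i,\psi_i,p,q\in\Lambda$ with
$\phi_i+\psi_i=f_i(t)$ for $i=1,\dots,s$ and $p+q=g(t)$.
\item No relation involves both $p$ and $q$, and the elements of
$\Lambda\setminus\{p,q\}$ sum to zero.
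\end{enumerate}
\end{lem}

\begin{proof}
We build $\Lambda$ in three steps. Each element, apart from $1$ and the
coordinates, comes with one relation that determines it from earlier
elements. This will give (1).

\emph{Step 1.} Take coordinates $\xi_i,\eta_i,\zeta_i$ for $1\le i\le k$,
and put $t_i=\xi_i+\eta_i+\zeta_i$. Put into $\Lambda$ all monomials in
these coordinates, up to a positive degree that bounds the degrees of the
$f_i$ and $g$. For each monomial $\mu$ of degree at least two, choose a
factorization $\mu=\mu'\mu''$ into nonconstant monomials, and use the
relation $\mu'\cdot\mu''=1\cdot\mu$.

On a fiber of $t$, the forms $\xi_i$, $\eta_i$ and
$\zeta_i=t_i-\xi_i-\eta_i$ are pairwise non-associate primes. So the
monomials remain distinct and nonzero there.

\emph{Step 2.} For each polynomial $f$ in the list $f_1,\dots,f_s,g$, write
\[
f(t)=1+\varepsilon_1\mu_1+\dots+\varepsilon_L\mu_L,
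\]
where $L\ge1$, $\varepsilon_j=\pm1$, and the $\mu_j$ are monomials from
Step~1, with repetitions allowed. Adjoin a new coordinate $\rho_0$ and the
element $\beta_0=1-\rho_0$, with the relation $0+1=\rho_0+\beta_0$. For
$j=1,\dots,L$ adjoin a new coordinate $\rho_j$ and the elements
\[
\gamma_j=\rho_{j-1}+\beta_{j-1}-\rho_j,\qquad
\beta_j=\gamma_j+\varepsilon_j\mu_j .
\]
The relation for $\gamma_j$ is $\rho_{j-1}+\beta_{j-1}=\rho_j+\gamma_j$.
The relation for $\beta_j$ is $0+\beta_j=\gamma_j+\mu_j$ if
$\varepsilon_j=1$, and $0+\gamma_j=\beta_j+\mu_j$ if $\varepsilon_j=-1$.

The elements $\rho_j,\gamma_j,\beta_j$ involve $\rho_j$ with coefficients
$1,-1,-1$, and no earlier element involves $\rho_j$. Moreover
$\beta_j-\gamma_j=\pm\mu_j$ is nonzero on every fiber. So (2) is preserved,
and it is clearly preserved by $\rho_0,\beta_0$.

By induction $\rho_L+\beta_L=f(t)$. We take $(\rho_L,\beta_L)$ as the pair
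$(\phi_i,\psi_i)$ when $f=f_i$, and as the pair $(p,q)$ when $f=g$. Then
$p$ occurs only in the relation for $\gamma_L$, and $q$ only in the
relation for $\beta_L$.

\emph{Step 3.} For each element $c\ne p,q$ constructed in Steps 1 and 2,
take two new coordinates $v,v'$. Adjoin the five elements
\[
v,\quad-v,\quad v-c,\quad v',\quad-v-v',
\]
with the relations
\[
0+0=v+(-v),\qquad 0+v=c+(v-c),\qquad 0+(-v)=v'+(-v-v').
\]
On every fiber these elements are nonzero, and distinct from each other and
from all earlier elements. Their sum is $-c$, which proves (4).
\end{proof}

Let $U_\Lambda\subset\Aff^{k+r}$ be the open set on which the elements of
$\Lambda$ take distinct nonzero values. By (2) it meets every fiber of $t$.
After a linear change of coordinates, $t$ is the projection
$\Aff^k\times\Aff^r\to\Aff^k$.

\begin{thm}\label{thm:main}
Let $f_1,\dots,f_s,g\in\ZZ[t_1,\dots,t_k]$, with $k\ge1$ and $s\ge0$. There
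are a matroid $M$ and a multiplicity $\m$ with the following properties.
\begin{enumerate}
\item The moduli space of $M$ is an open set $U\subset\Aff^k\times\Aff^r$
that meets every fiber of the projection $t$ to $\Aff^k$.
\item The free locus is
$\{u\in U: f_1(t)=\dots=f_s(t)=0,\ g(t)\ne0\}$.
\item If $s=0$, the exponents of every rank two localization are constant
on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $U=U_\Lambda$. For $u\in U$, evaluate $\Lambda$ at $u$ and start with
$X(C,p,q)$, where $C=\Lambda\setminus\{p,q\}$.

For each relation, add one new variable using the corresponding quadrangle.
Place the quadrangle in the plane $\langle x,z\rangle$ if the relation
involves $q$, and in the plane $\langle x,y\rangle$ otherwise. By
Lemma~\ref{lem:slopes}(4), the chosen pencil contains all the slopes that
are needed. Then, for each $i$, add one new variable $w_i$ using the test
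of $\phi_i,\psi_i$ in the plane $\langle x,y\rangle$. Call the result
$(\A_u,\m)$. By Lemma~\ref{lem:matroid}, its matroid $M$ does not depend
on $u$.

(1) A realization of $M$ contains a realization of the matroid of
$X(C,p,q)$. We normalize it so that the slope labelled $1$ equals $1$. This
assigns distinct nonzero values to $\Lambda$. By Lemma~\ref{lem:matroid}
and \S\ref{ss:gadgets}, these values satisfy all the relations. So they
come from a unique $u\in U$, by Lemma~\ref{lem:slopes}(1). Each clique is
determined up to a homothety, which is absorbed by a change of its own
variable. Hence the realization is equivalent to $\A_u$.

(2) By Lemma~\ref{lem:slopes}, we have $p+q+\sum_{c\in C}c=g(t)$. Suppose
first that all $f_i(t)=0$ and $g(t)\neq0$. Then $X(C,p,q)$ is free by
Proposition~\ref{prop:core}. Every row of every clique is good, by
\S\ref{ss:gadgets} and Lemma~\ref{lem:test}. Applying
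Lemma~\ref{lem:lift}(3) once for each new variable shows that $(\A_u,\m)$
is free.

Conversely, suppose that $(\A_u,\m)$ is free, and apply
Proposition~\ref{prop:loc}. The localization at $x=y=z=0$ is $X(C,p,q)$, so
$g(t)\neq0$. The localization at $x=y=w_i=0$ is $\B[T]$, where $\B$ is the
pencil in $x,y$ and $T$ is the $i$th test. The exponents of $\B$ are
$(n,n+1)$, and $n=|C|+3\ge6=N$. So $\pi$ is surjective by
Lemma~\ref{lem:lift}(4). Lemma~\ref{lem:test} now gives
$f_i(t)=\phi_i+\psi_i=0$.

(3) If $s=0$, then no clique has three collinear points. The only flats of
codimension two on more than three hyperplanes are therefore the centers of
the two pencils, where the exponents are $(n,n+1)$. A rank two arrangement
of at most three lines has no moduli, so its exponents depend only on the
multiplicities.
\end{proof}

\begin{remark}
The equations and the inequation have different origins. Each equation
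$f_i=0$ marks a jump in the exponents of a rank two localization, and
Theorem~\ref{thm:open} shows that some such jump is unavoidable. The
inequation is invisible in rank two.
\end{remark}

In the absence of an inequation, all the cliques can share one variable.

\begin{thm}\label{thm:rank3}
Let $f_1,\dots,f_s\in\ZZ[t_1,\dots,t_k]$, with $k,s\ge1$. There are a
supersolvable matroid $M$ of rank three and a multiplicity $\m$ such that
the moduli space of $M$ is an open set $U\subset\Aff^k\times\Aff^{r'}$
meeting every fiber over $\Aff^k$, and the free locus is
\[
\{u\in U:f_1(t)=\dots=f_s(t)=0\}.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:slopes} with $g=1$. For a point of $U_\Lambda$, let
$T_1,\dots,T_J$ be the quadrangles of all the relations and the tests of
all the pairs $\phi_i,\psi_i$. We place all of them in the plane
$\langle x,y\rangle$, in the normal forms of \S\ref{ss:gadgets}. Put
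\[
T=\bigcup_{j=1}^J(\nu_jT_j+\tau_j),
\]
where $(\nu_1,\tau_1)=(1,0)$, and the other
$(\nu_j,\tau_j)\in\kk^*\times\kk^2$ are additional parameters.

Call a vector \emph{mixed} if it joins points from two different pieces of
$T$. Let $U$ be the set of parameters for which the mixed vectors are
nonzero, and their slopes are pairwise distinct and lie outside
$\Lambda\cup\{0,\infty\}$. Here we take one vector for each unordered pair
of points.

The set $U$ is open, and we claim that it maps onto $U_\Lambda$. It is
enough to see that each of the finitely many conditions holds for general
$\nu_j,\tau_j$. A single mixed vector has general slope. Two mixed vectors
that join different pairs of pieces vary independently as the $\tau_j$
vary. Two mixed vectors that join the same pair of pieces have a difference
that is independent of the $\tau_j$ and nonzero for general $\nu_j$. In
either case the two vectors are not parallel for general parameters. This
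proves the claim.

Let $\B$ be the pencil consisting of $x$, $y$ and the forms $x-cy$, where
$c$ runs through $\Lambda$ and the mixed slopes. Then $T$ is a clique for
$\B$, and its pattern is constant on $U$. Let $M$ be the matroid of
$\B[T]$. The center of $\B$ is a modular point, so $M$ is supersolvable.

Given a realization of $M$, normalize the lines labelled $x$, $y$ and
$x-y$. As in Theorem~\ref{thm:main}, the quadrangles force the slopes
labelled by $\Lambda$ to come from a point of $U_\Lambda$. Each piece of
the clique is homothetic to its normal form. A change of the variable $w$
normalizes the first piece, and the remaining $(\nu_j,\tau_j)$ are then
uniquely determined. They in turn determine the mixed slopes. So the moduli
space of $M$ is $U$.

Keep the multiplicities on $T$, and let $N\ge6$ be their sum. Give $y$
multiplicity three, and give every other line of $\B$ multiplicity $N$.
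Then all non-vertical rows are good. Each vertical row lies in a single
piece, so it is either a pair of simple points or the vertical row of a
test. Since $\B$ has two lines of multiplicity $N$, both of its exponents
are at least $N$. By Lemma~\ref{lem:lift}(3),(4) and Lemma~\ref{lem:test},
$(\B[T],\m)$ is free if and only if $\phi_i+\psi_i=0$ for all $i$.
\end{proof}

\section{Consequences and an example}\label{sec:ex}

\begin{cor}\label{cor:sing}
Up to a smooth factor, every singularity of an affine variety over $\QQ$
occurs on the free locus of a supersolvable line multiarrangement whose
moduli space is smooth and irreducible. In the same sense, every
hypersurface singularity over $\QQ$ occurs on a non-free locus in a smooth
irreducible moduli space with constant rank two exponents.
\end{cor}

\begin{proof}
Use Theorem~\ref{thm:rank3} for the first statement, and
Theorem~\ref{thm:main} with $s=0$ for the second. In both cases the
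projection $U\to\Aff^k$ is smooth and surjective.
\end{proof}

For a single pair $(M,\m)$, Terao's question asks whether all realizations
over $\kk$ agree as to freeness. The answer can depend on the arithmetic of
$\kk$ in an arbitrary way.

\begin{cor}\label{cor:arith}
From a nonzero $f\in\ZZ[t_1,\dots,t_k]$ one can compute a pair $(M,\m)$ of
rank three with the following property. Over any field $\kk$ of
characteristic zero, $(M,\m)$ has both a free and a non-free realization if
and only if $f$ has a zero in $\kk^k$.
\end{cor}

\begin{proof}
The construction in Theorem~\ref{thm:rank3} is effective. Over a point
$t\in\kk^k$, the fiber of $U$ is a nonempty open subset of an affine space,
so it has a $\kk$-point. There is always a $t$ with $f(t)\neq0$, and this
gives a non-free realization. A free realization exists exactly when some
$t$ has $f(t)=0$.
\end{proof}

\begin{remark}
Deciding whether freeness of a given $(M,\m)$ is combinatorial over $\QQ$
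is therefore at least as hard as Hilbert's tenth problem over $\QQ$. The
preprint \cite{O26} asserts that the latter problem is undecidable. Nothing
else here depends on that preprint.
\end{remark}

The free loci in Theorem~\ref{thm:main} are locally closed, as are those in
the examples from \cite{DW17,D18} quoted in the introduction. We finish by
showing that this is not a general fact. Let $\kk$ be algebraically closed,
and consider the supersolvable multiarrangement
\begin{equation}\label{eq:ten}
x^4y^4z^3(y-z)\prod_{i=1}^3(x-c_iy)(x-c_iz).
\end{equation}
Its moduli space is the open set of points $[c_1:c_2:c_3]\in\PP^2$ with
distinct nonzero coordinates. Write $e_1,e_2,e_3$ for the elementary
symmetric functions of the $c_i$.

\begin{prop}\label{prop:notlc}
The multiarrangement \eqref{eq:ten} is free if and only if $e_1=0$ or
$e_1^2\ne e_2$. Its free locus is not locally closed.
\end{prop}

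\begin{proof}
The arrangement is $\B[T]$ with $w=z$, where $\B$ is the pencil
$x^4y^4\prod(x-c_iy)$ and $T=\{0,\,y,\,x/c_1,\,x/c_2,\,x/c_3\}$. The point
$0$ has multiplicity three, so $N=7$. The total multiplicity is $18$.

All rows are good, except perhaps the $x$-row. That row is good if and only
if some $G=\xi^3(a\xi+b)$ fixes every $1/c_i$. This means that
$c_i^3-bc_i-a=0$ for all $i$, which is possible exactly when $e_1=0$. So
$e_1=0$ implies freeness.

Assume from now on that $e_1\ne0$. For $\theta\in D(\B,\m)\otimes S$ write
$\theta(x)=x^4h$. We claim that $\theta$ lifts if and only if $h\in(x,z)$.
By Lemma~\ref{lem:lift} only the $x$-row matters, and its congruences are
$S$-linear in $(h,F)$. They are solvable for $h=x$ and for $h=z$, by
Hermite interpolation in degree five with six conditions. If they were
solvable for some $h\notin(x,z)$, they would be solvable for a nonzero
$h\in\kk[y]$. Taking the part of degree four in $x,z$, and then the
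coefficient of a suitable power of $y$, would show that the row is good.
This proves the claim.

A derivation $x^4(ax+by)\dd_x+y^4(a'x+b'y)\dd_y$ lies in $D(\B,\m)$ if and
only if $\prod(\xi-c_i)$ divides $a\xi^4+b\xi^3-a'\xi-b'$. The coefficient
of $\xi^2$ shows that the quotient is a multiple of $e_1\xi+e_2$. So
$D(\B,\m)$ has dimension one in degree five. It therefore has a basis
$\theta_1,\theta_2$ of degrees $5,6$, with
\[
\theta_1(x)=x^4\big(e_1x+(e_2-e_1^2)y\big).
\]

Suppose $e_1^2\ne e_2$. Then $\theta_1$ does not lift. After subtracting a
multiple of $y\theta_1$, we may assume that $x^5$ divides $\theta_2(x)$.
Now $x\theta_1,z\theta_1,\theta_2$ have lifts $\eta_1,\eta_2,\eta_3$ of
degree six, and $z\eta_1-x\eta_2$ is a constant multiple of $P\dd_z$. If
the constant were zero, then $\eta_1/x=\eta_2/z$ would be a lift of
$\theta_1$. So the constant is nonzero, and the $\eta_i$ are independent.
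They form a basis by Saito's criterion.

Suppose $e_1^2=e_2$. Then $\theta_1$ lifts. The element
$Q(\B,\m)\dd_x$ of $D(\B,\m)$ does not lift, so $\theta_2$ does not either.
By \eqref{eq:seq}, every derivation of degree at most six is then a
multiple of the lift of $\theta_1$. The degrees of a basis would sum to at
least $5+7+7>18$, so there is no basis.

The smooth conic $e_1^2=e_2$ meets the line $e_1=0$ in the two points
$[1:\omega:\omega^2]$, where $\omega$ is a primitive cube root of unity.
Both points lie in the moduli space. The non-free locus is the conic with
these two points removed, and it is not closed. The free locus is thus
dense but not open, so it is not locally closed.
\end{proof}

\end{document}
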